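\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cl}[1]{\text{\sl cl}\,(#1)}
\newcommand{\aut}[1]{\text{\rm Aut}\,(#1)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\Box$\bigskip}

\title[Boundary translations and rigidity]{Boundary translations and the rigidity of almost-homogeneous domains in complex and quaternionic flag manifolds}
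\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Under a strong magnifying glass, the rim of an oval table looks like a straight line, and a straight line can slide along itself. So an object that reproduces itself when magnified near its edge ought to have continuous symmetries. A classical theorem in this spirit is due to Wong and Rosay \cite{Wong}, \cite{Rosay}:
\smallskip

\begin{quote}
\it A bounded domain in $\CC^n$ is biholomorphic to the ball if an orbit of its automorphism group accumulates at a strongly pseudoconvex boundary point.
\end{quote}
\smallskip

\noindent
Greene and Kim \cite{Greene-Kim} based their semicontinuity theorem on the same principle. They center the coordinates along an orbit that escapes to the boundary and then rescale. The result is a model of the domain which is invariant under the translations $(z,w)\mapsto(z+it,w)$.

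A rough edge, however, does not straighten out. A quasi-Fuchsian disc in the Riemann sphere reproduces itself near every boundary point, yet its M\"obius group is discrete unless the disc is round. This paper concerns the following question about flag manifolds of higher rank:
\smallskip

\begin{quote}
If automorphism orbits accumulate at every boundary point of a bounded domain, and nothing else is known about the boundary, must the domain be symmetric?
\end{quote}
\smallskip

To be precise, let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be a graded simple real Lie algebra, $G$ its connected adjoint group, and $P$ the normalizer of $\fg_{-1}\oplus\fg_0$. The flag manifold $X=G/P$ is called an irreducible {\it Nagano space}. It is a compact symmetric space, and its {\it rank} will mean its rank as such. We identify $V=\fg_1$ with a dense open subset of $X$ by $z\mapsto\exp(z)P$.

Fix a Cartan involution $L\mapsto\bar L$ of $\fg$ which reverses the grading. The {\it standard domain} $\BB$ is the orbit of $0$ under the connected group with Lie algebra
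\begin{equation}\label{standard}
\{L\in\fg_0\colon \bar L=L\}\oplus\{z-\bar z\colon z\in V\}.
\end{equation}
It is a bounded domain in $V$ and a model of the noncompact dual of $X$ \cite{Nagano}.

\begin{definition}
A domain (a nonempty connected open set) $\Omega\subset X$ is {\it proper} if its closure $\cl{\Omega}$ lies in $gV$ for some $g\in G$. Put $\aut\Omega=\{g\in G\colon g\Omega=\Omega\}$. We call $\Omega$ {\it almost-homogeneous} if every $x\in\partial\Omega$ is the limit of a sequence $g_jz_j$, where $g_j\in\aut\Omega$ and $z_j$ converges in $\Omega$.
\end{definition}

This condition holds if $\aut\Omega$ acts cocompactly. In particular it holds if $\Omega$ is {\it divisible}, that is, if a discrete subgroup acts cocompactly.

Let $m$ be the multiplicity of the highest restricted root of $\fg$. One says that $X$ is of {\it real type} if $m=1$. By the classification in \cite{Kobayashi-Nagano}, the spaces of rank at least two with $m\ge2$ are:
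\begin{itemize}
\item the irreducible compact Hermitian symmetric spaces of rank at least two, with $\fg$ complex ($m=2$);
\item the groups $Sp(n)$, $n\ge2$, with $\fg=\mathfrak{sp}(n,n)$ ($m=3$);
\item the Grassmannians $\Gr_p(\HH^{p+q})$ with $p,q\ge2$ ($m=4$).
\end{itemize}
We answer the question for all of them.

\begin{theorem}\label{main}
Let $X$ be an irreducible Nagano space of rank at least two which is not of real type. Then every proper almost-homogeneous domain in $X$ equals $g\BB$ for some $g\in G$.
\end{theorem}

The problem goes back to van Limbeek and Zimmer \cite{LZ}. They proved rigidity for convex divisible domains in $\Gr_p(\RR^{2p})$, $p\ge2$, and conjectured it for all real, complex and quaternionic Grassmannians of higher rank. Zimmer \cite{Zimmer} showed that there are no cocompact examples for non-maximal parabolic subgroups of simple groups. Galiay \cite{Galiay1} classified the proper almost-homogeneous domains in Shilov boundaries of tube type, and Chalumeau and Galiay \cite{CG} did so in Einstein universes. Both families are of real type, as are the spaces whose metric theory is developed in \cite{Galiay2}. When $\fg$ is complex, {\it divisible} domains can be treated by the theorems of Kobayashi and Ochiai \cite{KO} or, if they are convex, of Frankel \cite{Frankel}. Those theorems need a compact quotient.

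Theorem \ref{main} establishes the Limbeek--Zimmer conjecture, in the form stated by Galiay \cite[Conjecture 1.9(2)]{Galiay2}, for every higher rank space of non-real type. It assumes no convexity, boundary regularity or cocompactness. We do not treat real type, and the statement is false in rank one (Remark \ref{rankone}).

The method is the centering and scaling of \cite{Greene-Kim}, with the affine normalization of \cite{Frankel} (see \cite{LZ} for its earlier use in Grassmannians). Without regularity, scaling yields only a flat piece of the boundary and a family of supporting hyperplanes. We show that in higher rank these pieces fit together so tightly that the translations $z\mapsto z+it$ exist anyway, with $t$ now ranging over $\RR^{m-1}$. The use of photons follows \cite{LZ}, \cite{Galiay1} and \cite{CG}, and the comparison of two flat pieces is modeled on the perspectivities of Tits \cite{Tits}. We use without further mention that $\aut\Omega$ is closed in $G$ and acts properly on a proper domain $\Omega$ \cite{Zimmer}.

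\section{Scaling and the flat pieces of the boundary}

In Sections 2 and 3, $X$ is as in Theorem \ref{main} and $\Omega\subset X$ is a proper almost-homogeneous domain. We begin with coordinates.

Let $G_0\subset G$ be the subgroup preserving the grading, and $K_0$ its maximal compact subgroup defined by the Cartan involution. The $\fg_0$-module $V$ is irreducible \cite{Kobayashi-Nagano}. Take a maximal abelian subspace $\mathfrak a$ of $\{\bar L=-L\}$ containing the grading element, and order the restricted roots so that those occurring in $V$ are positive. Let $D\in\mathfrak a$ be the coroot of the highest root, and let $\fg^i$, $|i|\le2$, be the eigenspaces of $\ad D$. The sum of two roots of $V$ is never a root, so $\ad D\ge0$ on $V$. Hence
$$
V=V_2\oplus V_1\oplus V_0,\qquad \fg^2=V_2,\qquad \fg^1=V_1\oplus W,
$$
where $V_i=V\cap\fg^i$ and $W=\fg_0\cap\fg^1$. Our hypotheses say that $\dim V_2=m\ge2$ and $V_0\ne0$. The two gradings give
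$$
[W,W]=[W,\bar V_0]=0,\qquad [\fg^{\pm2},V_0\oplus\bar V_0]=0 .
$$

We write points of $V$ as $z=(u,v,y)$ and put $\pi(z)=y$. An element $A\in W$ acts by
$$
\exp(A)(u,v,y)=\big(u+[A,v]+\tfrac12[A,[A,y]],\ v+[A,y],\ y\big).
$$
The orbits of $U=\exp(\fg^1\oplus\fg^2)$ in $V$ are the fibers of $\pi$. The vector field of $L\in\fg$ at $z$ is the $V$-component of $e^{-\ad z}L$. So $\bar U=\exp(\fg^{-1}\oplus\fg^{-2})$ fixes $V_0$ pointwise, and $\exp(\bar V_1\oplus\bar V_0)$ fixes $V_2$ pointwise.

Let $B$ be the Killing form. We scale the inner product $-B(L,\bar L')$ so that, for $0\neq u\in V_2$, the element $u^\sharp=-\bar u/|u|^2$ satisfies $[u,u^\sharp]=D$.

\begin{lemma}\label{algebra}
Let $0\ne\xi\in V_2^*$ and $0\ne f\in\bar V_2$.
\begin{itemize}
\item[(1)] The pairing $\xi([A,v])$ of $W$ with $V_1$ is perfect, and $[V_1,f]=\bar W$. In particular $[A,\cdot\,]\colon V_1\to V_2$ is onto for $0\neq A\in W$.
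\item[(2)] We have $[V_1,\bar W]=V_0$. For nonzero $y\in V_0$, $v\in V_1$ and $A\in W$, the spaces $[W,y]$, $[v,\bar W]$ and $[A,V_0]$ are nonzero. For $0\ne\beta\in\bar V_0$, the map $v\mapsto[v,[v,\beta]]$ on $V_1$ is nonzero.
\item[(3)] For $A\in W$, the map $(\ad A)^2\colon V_0\to V_2$ is zero or onto.
\end{itemize}
\end{lemma}

We call $A$ {\it null} if the map in (3) is zero. By (3) and the invariance of $B$, this is so as soon as $[A,[A,f]]=0$ for one nonzero $f\in\bar V_2$.

\pf{Proof}
By $\mathfrak{sl}_2$-theory, $\ad f\colon\fg^1\to\fg^{-1}$ is bijective. It takes $W$ onto $\bar V_1$ and $V_1$ onto $\bar W$. Every $\xi$ has the form $B(f,\cdot\,)$, so (1) follows.

The space $\{y\in V_0\colon[W,y]=0\}$ is $\fg_0$-invariant, hence zero. It is the orthogonal complement of $[V_1,\bar W]$ in $V_0$. If $[v,[v,\beta]]$ vanishes identically, then $[V_1,\beta]=0$ by polarization and (1). Thus $\beta$ is $B$-orthogonal to $[V_1,\bar W]=V_0$, and $\beta=0$.

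For $v\in V_1$, the conditions $[v,\bar W]=0$ and $[v,\bar V_0]=0$ are equivalent by the invariance of $B$. If they hold, $v$ commutes with the nonzero subspace $[\bar W,[\bar W,\bar V_0]]$ of $\bar V_2$, so $v=0$. If $[A,V_0]=0$, this applies to $v=\overline{[f,A]}$, so $A=0$.

For (3) we use an identity of Kostrikin (see \cite{Benkart}). Put $S=\ad A$ and $R=\ad y$ with $y\in V_0$. The gradings give $S^3=0$. Expanding $\ad(S^3y)=0$ gives $S^2RS=SRS^2$, and it follows that $(\ad u)^2=S^2R^2S^2$ for $u=S^2y$. If $u\ne0$, then $V_2=(\ad u)^2\bar V_2\subset S^2V_0$.
\fin

The spaces $\fg^{\pm2}$ generate a copy of $\mathfrak{so}(m+1,1)$. The orbit of $0$ under the corresponding group is the M\"obius sphere $V_2\cup\{\infty\}$, whose $G$-translates are called {\it photons}. Fix a Weyl element $n$ of this group. It acts on $V_2$ by $n(u)=O(u)/|u|^2$ with $O$ orthogonal, and it commutes with $V_0\oplus\bar V_0$. It exchanges $U$ with $\bar U$, and $V_1$ with $\bar W$. Thus
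\begin{equation}\label{inversion}
n(u,v,y)=\exp(\Ad(n)v)\exp(y)\,n(u),
\end{equation}
and this point lies in $V$ exactly when $u\ne0$. The same holds for $n^{-1}$.

A {\it hyperplane} is a $G$-translate of the real algebraic set $Z_0=X\setminus V$. For $b\in\bar V$ and $\beta\in\bar V_0$ put
$$
Z_b=\exp(-b)Z_0,\qquad Y_\beta=nZ_\beta=\exp(-\beta)Y_0 .
$$
Each $Z_\beta$ is $U$-invariant, so each $Y_\beta$ is $\bar U$-invariant. Also $Y_0\cap V=\{u=0\}$.

The submersion $\pi_0=\pi\circ n^{-1}\colon X\setminus Y_0\to V_0$ is $\bar U$-invariant, and it sends $u+y$ to $y$ when $u\neq0$. Since $[[v,u^\sharp],u]=v$, we obtain
\begin{equation}\label{pi0}
\pi_0(u,v,y)=y+\tfrac12[v,[v,u^\sharp]]\qquad(u\ne0).
\end{equation}
For $y\in V_0$ let $y^\infty=\exp(y)\infty=n^{\pm1}y$. This point is fixed by $U$, and $\pi_0(y^\infty)=y$.

\begin{lemma}\label{hyperplanes}
There is a constant $C$ for which the following hold.
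\begin{itemize}
\item[(1)] Every hyperplane not containing $0$ is some $Z_b$. If $b\ne0$, then $Z_b$ contains a point of $V$ of norm at most $C/|b|$. Every hyperplane meets every photon.
\item[(2)] For $0\neq\beta\in\bar V_0$ there is $y\in V_0\cap Z_\beta$ with $|y|\le C/|\beta|$. For $0\neq y\in V_0$ there is $\beta\in\bar V_0$ with $y\in Z_\beta$ and $|\beta|\le C/|y|$.
\item[(3)] A hyperplane containing $0$ but not all of $V_2$ equals $\exp(A)Y_\beta$ for some $A\in W$, $\beta\in\bar V_0$. Near $0$, the set $Y_\beta$ is a submanifold with equation $u+\frac12[v,[v,\beta]]+O(|z|^3)=0$.
\end{itemize}
\end{lemma}

\pf{Proof}
If $g0\in V$, then $g\in\exp(V)G_0\exp(\bar V)$. This gives the first claim of (1). Let $b'$ be the $\bar V_2$-component of $b$. On the sphere $V_2\cup\{\infty\}$, the element $\exp(b)$ acts as $\exp(b')$. So $Z_b$ meets the sphere in the pole of $\exp(b')$, which is $\infty$ if $b'=0$ and has norm $1/|b'|$ otherwise. The span of $K_0V_2=G_0V_2$ is $V$, so a rotation in $K_0$ makes $|b'|\ge|b|/C$. This proves (1).

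The first half of (2) follows from (1) and the $U$-invariance of $Z_\beta$. The map $g\mapsto\bar g^{-1}$ preserves $\exp(V)G_0\exp(\bar V)$. Hence $y\in Z_\beta$ if and only if $-\bar\beta\in Z_{-\bar y}$, which gives the second half.

In (3), write the hyperplane as $\exp(c)Z_b$ with $c\in V_2$. Then $b'\ne0$, so for a suitable $A\in W$ we have $\Ad(\exp(-A))b=b'+\beta$ with $\beta\in\bar V_0$. The hyperplane is $\exp(A)\exp(-\beta)\gamma Z_0$, where $\gamma=\exp(c)\exp(-b')$. The M\"obius map $\gamma$ sends $\infty$ to $0$, so $n^{-1}\gamma\in\exp(V_2)G_0$ and $\gamma Z_0=Y_0$. The equation comes from $\exp(\beta)z=z+\frac12[z,[z,\beta]]+O(|z|^3)$.
\fin

In particular, the closure of a proper domain contains no photon.

\begin{definition}
A point $x\in\partial\Omega$ is an {\it inner-ball point} if there is a smooth function $r$ near $x$ with $r(x)=0$, $dr(x)\ne0$ and $\{r>0\}\subset\Omega$. We call $dr(x)$ a {\it conormal}. A {\it frame} at $x\in\partial\Omega$ is an element $\varphi\in G$ with $\varphi(0)=x$ such that
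\begin{itemize}
\item[(i)] some sequence $\varphi_j\to\varphi$ in $G$ maps a fixed neighborhood of $0$ in $V_0$ into $\Omega$, and
\item[(ii)] $\varphi Y_\beta\cap\Omega=\emptyset$ for all $\beta$ in a nonempty open subset of $\bar V_0$.
\end{itemize}
\end{definition}

Inner-ball points are dense in $\partial\Omega$, as one sees by taking boundary points nearest to points of $\Omega$. A conormal at $x$ annihilates the tangent space of every submanifold through $x$ which misses $\Omega$.

By (i), a frame gives a small flat piece of $\cl\Omega$. The main result of this section is that at an inner-ball point this piece extends to the whole projection of the domain.

\begin{theorem}\label{shadow}
If $\varphi$ is a frame at an inner-ball point of $\Omega$, then
$$
\pi_0(\varphi^{-1}\Omega\setminus Y_0)\subset\cl{\varphi^{-1}\Omega}.
$$
\end{theorem}

The proof rests on the following scaling lemma. It is the only place where almost-homogeneity is used.

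\begin{lemma}\label{scaling}
If $x\in\partial\Omega$ lies on a photon which meets $\Omega$, then there is a frame at $x$. If $x\in V$ and $x+V_2$ meets $\Omega$, the frame can be taken to be $\exp(x)\exp(A)$ with $A\in W$.
\end{lemma}

The first assertion applies to every inner-ball point, because the directions of photons span each tangent space.

\pf{Proof}
For the first assertion we may assume that $\Omega$ is bounded in $V$ and contains $0$. Let $x_j=g_jz_j\to x$ as in the definition of almost-homogeneity. By the Cartan decomposition of $G_0$,
$$
g_j=\exp(x_j)\,k_ja_j\gamma_j,\qquad \gamma_j=k_j'\exp(b_j)\exp(-z_j),
$$
where $k_j,k_j'\in K_0$, $b_j\in\bar V$, and $-\log a_j\in\mathfrak a$ is dominant for $\fg_0$. Thus $a_j$ has norm at most $1$ on $W$, and its least eigenvalue on $V$ is the one on $V_2$.

Since $\gamma_j\Omega\subset V$, Lemma \ref{hyperplanes}(1) shows that $b_j$ is bounded. Passing to a subsequence, assume that $\gamma_j\to\gamma$ and that $k_j$ converges. The rescaled domains $\Omega_j=\gamma_j\Omega$ contain a fixed ball about $0$, and
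$$
\Omega=x_j+k_ja_j\Omega_j .
$$
Hence $a_j$ is bounded on $V$. As $x\in\partial\Omega$, it tends to $0$ on $V_2$.

The set of $b$ with $Z_b\cap\cl{\gamma\Omega}=\emptyset$ is open and nonempty. Choose such a $b$ with nonzero $\bar V_2$-component. By Lemma \ref{hyperplanes}(3), $Z_b=\exp(c+A)Y_{\beta_0}$ with $c\in V_2$ and $A\in W$. So $\exp(c+A)Y_\beta$ misses $\Omega_j$ for large $j$ and all $\beta$ in a ball $\mathcal B$ about $\beta_0$. We may assume that
$$
\varphi_j=\exp(x_j)\,k_j\exp(\Ad(a_j)A)
$$
converges to some $\varphi$. For $\beta\in\mathcal B$, the hyperplanes
$$
H_j=\varphi_j\exp(a_jc)\,Y_{\Ad(a_j)\beta}
$$
miss $\Omega$, and they contain the points $\varphi_j(a_jc)$, which tend to $x$.

We claim that $\Ad(a_j)\beta$ is bounded. By Lemma \ref{hyperplanes}(1), $H_j=Z_{h_j}$ with $h_j\in\bar V$ bounded. Consider any subsequence with $h_j\to h$. Then $Z_h$ contains $x$ and misses $\Omega$, so it does not contain the given photon. By Lemma \ref{hyperplanes}(3) it is smooth near $x$. The manifolds $H_j=\exp(h-h_j)Z_h$ therefore have bounded second fundamental forms near $x$. The equation in Lemma \ref{hyperplanes}(3) and the last statement of Lemma \ref{algebra}(2) now give the claim.

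So $a_j$ is bounded on both $V_0$ and its dual $\bar V_0$, and we may assume that it has invertible limits on both. Letting $j\to\infty$ in $H_j$ gives (ii). For (i), note that $\varphi_j(y)=x_j+k_ja_j\exp(A)(a_j^{-1}y)$ lies in $\Omega$ for all small $y\in V_0$.

For the second assertion, translate $x$ to $0$. A frame then has the form $\ell\exp(b)$ with $\ell\in G_0$ and $b\in\bar V$. A frame remains a frame when multiplied on the right by an element of $\bar U$, of $\exp\bar V_0$, or of the centralizer $G_{00}$ of $D$ in $G_0$. Indeed, these elements preserve the germ of $V_0$ at $0$ and permute the $Y_\beta$ by affine maps of $\beta$. So $\ell$ is a frame.

Choose $\beta$ such that $\ell Y_\beta$ misses $\Omega$. By Lemma \ref{hyperplanes}(3) it equals some $\exp(A)Y_{\beta'}$. Comparing tangent spaces, we see that $\exp(-A)\ell$ preserves $V_1\oplus V_0$, and hence its annihilator $\bar V_2\subset\bar V$. The stabilizer of this lowest root space in $G_0$ is $G_{00}\exp\bar W$. Thus $\exp(A)$ is a frame.
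\fin

\pf{Proof of Theorem \ref{shadow}}
Each $\exp(\beta)$, $\beta\in\bar V_0$, commutes with $\pi_0$ on a dense open set. So we may multiply $\varphi$ on the right by such an element and assume that $\varphi Y_0$ misses $\Omega$. Replace $\Omega$ by $\varphi^{-1}\Omega$. Then $\Sigma=\pi_0(\Omega)$ is a connected open subset of $V_0$.

A conormal at the inner-ball point $0$ annihilates $V_1\oplus V_0$, so it is nonzero on $V_2$. Therefore $V_2$ meets $\Omega$, and $0\in\Sigma\cap\cl\Omega$. It suffices to show that $\Sigma\cap\cl\Omega$ is open in $V_0$.

Let $x$ be a point of this set. It lies in $Y_0$, hence in $\partial\Omega$. By \eqref{inversion}, $\Omega$ contains a point $\exp(\bar A')(u+x)$ with $A'\in W$ and $u\in V_2$. Moving $\Omega$ by $\exp(-\bar A')\in\bar U$ affects none of our assumptions, so we may suppose that $x+V_2$ meets $\Omega$. Let $\exp(x)\exp(A)$ be a frame at $x$. By (i), it is enough to prove that $A=0$.

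The $u$-coordinate of $x+\exp(A)y$ is $\frac12[A,[A,y]]$. If this linear map of $y$ were onto, the approximating pieces in (i) would meet $Y_0$. So $A$ is null, and $\exp(A)Y_0\cap V=\{u=[A,v]\}$.

Choose $\beta$ as in (ii) for this frame, with $-x\notin Z_\beta$; this excludes only a proper algebraic set of $\beta$. The element $\gamma=\exp(\beta)\exp(-x)$ commutes with $D$. So it sends $0$ into $V_0$, and its differential at $0$ preserves each $V_i$. The hyperplane
$$
\exp(x)\exp(A)Y_\beta=\gamma^{-1}\exp(A)Y_0
$$
misses $\Omega$ and passes through $0$. If $A\ne0$, its tangent space at $0$ projects onto $V_2$, and the conormal does not annihilate it. Hence $A=0$.
\fin

\section{Boundary translations and the rigidity theorem}

Let $\varphi$ be a frame at an inner-ball point. After multiplying it on the right by an element of $\exp\bar V_0$, we may assume that $\varphi Y_\beta$ misses $\Omega$ for all small $\beta$. We call $n^{-1}\varphi^{-1}\Omega$ a {\it model} of $\Omega$. It lies in $V$, and the inner-ball point has been sent to $\infty$.

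\begin{theorem}\label{translations}
Let $\Omega$ be a model. There are a nonzero $\xi\in V_2^*$ and a convex function $\psi$ on $V_1$ such that
$$
\Omega\cap\{y=0\}=\{(u,v,0)\colon\xi(u)>\psi(v)\}
$$
and $\Omega$ is invariant under all translations in $\ker\xi\subset V_2$.
\end{theorem}

From now on $\Omega$ is a model and $F=\pi(\Omega)$. We know three things.
\begin{itemize}
\item[(A)] $F$ is bounded. Indeed $\Omega$, and hence $F$, misses $Z_\beta$ for all small $\beta$, and Lemma \ref{hyperplanes}(2) applies.
\item[(B)] $y^\infty\in\cl\Omega$ for every $y\in F$. This is Theorem \ref{shadow}.
\item[(C)] $\Omega\supset\{(u,v,0)\colon\xi(u)>\rho(v)\}$ for some $\xi\ne0$ and some continuous function $\rho$.
\end{itemize}
To see (C), let $r$ define the inner ball at $0$ for $n\Omega$, and put $\xi=dr(0)\circ O$. By \eqref{inversion}, $r(n(u,v,0))=(\xi(u)+O(1))/|u|^2$ as $u\to\infty$, locally uniformly in $v$.

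Consider the closed set
$$
\Lambda=\{s\in U\colon\ sF\subset\cl\Omega,\ \ \pi_0(s^{-1}\Omega\setminus Y_0)\subset\cl F\}.
$$
For $s\in\Lambda$, (A) and \eqref{pi0} show that
\begin{equation}\label{bound}
[v,[v,u^\sharp]]\ \text{ is bounded on }\ s^{-1}\Omega\setminus Y_0 .
\end{equation}
For fixed $u\neq0$ this quadratic map of $v$ is nonzero, by Lemma \ref{algebra}. It is homogeneous of degree $-1$ in $u$, so it is unbounded near every point of $\{u=0\}$. Hence
\begin{equation}\label{support}
sY_0\cap\Omega=\emptyset\qquad(s\in\Lambda).
\end{equation}

We call the sets $z+V_2$ {\it verticals}. Each $s\in U$ is an affine map with linear part $\exp(A)$, and we call $A\in W$ its {\it slope}. We say that $s$ {\it passes through} $x=(u,v,y)$ if $s(y)=x$. In that case $s\exp(y)=\exp(x)\exp(A)$, and $sY_0\cap V$ is the graph
\begin{equation}\label{graph}
u'=u+[A,v'-v]-\tfrac12[A,[A,y'-y]] .
\end{equation}
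The next two lemmas use only (A), (B) and the inclusion $\Omega\subset V$. In their proofs we may therefore move $\Omega$ by $U$ and by translations in $V_0$.

\begin{lemma}\label{product}
The set $\Lambda$ has the following properties.
\begin{itemize}
\item[(1)] If $x\in\partial\Omega$ lies on a vertical which meets $\Omega$, then some $s\in\Lambda$ passes through $x$. If $x$ is an inner-ball point, one can arrange that $s\exp(\pi(x))$ is a frame at $x$. In general $s$ can be taken to be a limit of such elements, belonging to inner-ball points $x_i\to x$.
\item[(2)] If $s,s'\in\Lambda$ pass through distinct points of one vertical in $\pi^{-1}(F)$, then the difference of their slopes is null.
\item[(3)] Let $s\in\Lambda$, and let $N\subset V_0$ be a connected open set such that $s(V_2+y)$ meets $\Omega$ for all $y\in N$. Then $\{u\colon s(u+y)\in\Omega\}$ is independent of $y\in N$.
\end{itemize}
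\end{lemma}

\pf{Proof}
(1) Suppose first that $x$ is an inner-ball point. Write the frame of Lemma \ref{scaling} as $s\exp(\pi(x))$ with $s\in U$. Since $\pi_0$ commutes with translations in $V_0$, Theorem \ref{shadow} gives
$$
\pi_0(s^{-1}\Omega\setminus Y_0)\subset\cl{s^{-1}\Omega}\cap V_0\subset\cl F .
$$
If $y\in F$, then $y^\infty\in\cl{s^{-1}\Omega}$ by (B). The first inclusion and the continuity of $\pi_0$ give $y=\pi_0(y^\infty)\in\cl{s^{-1}\Omega}$. So $s\in\Lambda$.

In general, take inner-ball points $x_i\to x$ and the corresponding $s_i\in\Lambda$, of slopes $A_i$. The graphs \eqref{graph} miss a fixed ball centered on $x+V_2$. By Lemma \ref{algebra}(1), the image of the unit ball under $[A_i,\cdot\,]$ contains a ball about $0$ of radius comparable to $|A_i|$. So the $A_i$ are bounded, and a subsequence of $s_i$ converges.
\smallskip

(2) We may assume that $0\in F$, $s=1$ and $s'=\exp(c)\exp(A)$ with $0\ne c\in V_2$. Put $f=c^\sharp$ and $\beta=\frac12[A,[A,f]]\in\bar V_0$. We have $\exp(c)=\exp(f)\,n'\exp(f)$, where $n'$ is the Weyl element of the triple $(c,D,f)$. Since $\beta$ commutes with $A$ and with $[f,A]$,
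$$
\exp(f)\exp(A)=\exp(A)\exp(\beta)\exp([f,A])\exp(f).
$$
The last two factors lie in $\bar U$, and so does $n'\exp(A)n'^{-1}$. Therefore, for $y\in V_0\setminus Z_\beta$,
$$
s'(y)\in\bar U\,(\exp(\beta)y)^\infty,\qquad\text{and so}\qquad \pi_0(s'(y))=\exp(\beta)y .
$$
Because $1$ and $s'$ belong to $\Lambda$, it follows that $\exp(\beta)$ maps the compact set $\cl F\subset V_0$ into itself. We iterate, as in H.~Cartan's uniqueness theorem, and find that $F$ misses $Z_{k\beta}$ for all $k\ge1$. By Lemma \ref{hyperplanes}(2), $\beta=0$. So $A$ is null.
\smallskip

(3) Assume $s=1$. By \eqref{support} we need only consider $u\ne0$. Suppose that $u+y\in\partial\Omega$ for some $y\in N$. By (1) and (2), an element $s'\in\Lambda$ of null slope passes through this point. By \eqref{graph}, $s'Y_0$ contains $u+V_0$, which therefore misses $\Omega$. So the connected set $u+N$ is either disjoint from $\Omega$ or contained in it.
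\fin

Write $\Omega_v=\{u\in V_2\colon(u,v,0)\in\Omega\}$. This set contains a half-space by (C). It is not all of $V_2$, since $\cl\Omega$ contains no photon.

\begin{lemma}\label{slope}
There is a locally bounded map $A\colon V_1\to W$ such that
$$
\exp(c+v)\exp(A(v))\in\Lambda\qquad\text{for all } v\in V_1,\ c\in\partial\Omega_v .
$$
\end{lemma}

\pf{Proof}
We first claim that {\it if a vertical meets $\Omega$ and contains an inner-ball point, then all elements of $\Lambda$ passing through points of that vertical have the same slope.}

We may assume that the inner-ball point is $0$ and that $1\in\Lambda$. By \eqref{support}, a conormal $\nu$ at $0$ annihilates $V_1\oplus V_0$. In particular $0$ is a boundary point of $\Delta=\Omega\cap V_2$ in $V_2$. Let $s'=\exp(c)\exp(A)\in\Lambda$ with $c\in V_2$. If $c=0$, then $s'Y_0$ passes through $0$, so $\nu([A,\cdot\,])=0$ and $A=0$.

Suppose then that $c\ne0$ and $A\ne0$. The slope $A$ is null by Lemma \ref{product}(2). By Lemma \ref{algebra}(2), choose a small $y\in V_0$ with $v_1=[A,y]\ne0$. Lemma \ref{product}(3), applied to $s'$, gives
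$$
\{u\colon(u,v_1,y)\in\Omega\}=\Delta .
$$
Thus $x=(0,v_1,y)$ lies in $\partial\Omega$, and some $s''\in\Lambda$, of slope $A''$, passes through it. Since $s'$ passes through $(c,v_1,y)$, the difference $A''-A$ is null.

Next apply Lemma \ref{product}(3) to $s''$. It shows that $x+u+\exp(A'')y'\in\Omega$ for all $u\in\Delta$ and all $y'$ in a fixed neighborhood of $0$ in $V_0$. As $\Omega$ misses $Y_0$, we get $u+\frac12[A'',[A'',y']]\ne0$. Here $u$ can be arbitrarily small, so $A''$ is null by Lemma \ref{algebra}(3).

Since $A$, $A''$ and $A''-A$ are all null, polarization gives $[A'',v_1]=0$. So by \eqref{graph}, $s''Y_0\cap V=\{u=[A'',v]\}$. This passes through $0$, which forces $A''=0$ as before. Hence $s''$ is the translation by $v_1$.

Choose $e\in V_2$ with $\nu(e)>0$. For $w\in V_1$ and a large constant $M$, the points $(Mt^2e,tw,0)$ lie in $\Omega$ for small $t\neq0$. So \eqref{bound}, applied to $s''$, gives
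$$
[tw-v_1,[tw-v_1,e^\sharp]]=O(t^2).
$$
It follows that $[v_1,[w,e^\sharp]]=0$ for all $w$, and so $v_1=0$ by Lemma \ref{algebra}. This contradiction proves the claim.
\smallskip

Return to the original coordinates and fix $v$. Apply Lemma \ref{product}(1) to a point of $\partial\Omega$ on the vertical $V_2+v$. We obtain inner-ball points $x_i$ tending to it, and elements of $\Lambda$ through them whose slopes $A_i$ converge. Call the limit $A(v)$.

Let $c\in\partial\Omega_v$ be arbitrary and put $x=(c,v,0)$. The verticals $x_i+V_2$ contain points of $\Omega$ tending to $x$. They also contain points outside $\Omega$ tending to $x$, namely points of $sY_0$ for an $s\in\Lambda$ through $x$. So they contain points of $\partial\Omega$ tending to $x$. By the claim, the elements of $\Lambda$ through these points have slope $A_i$. Since $\Lambda$ is closed, $\exp(c+v)\exp(A(v))\in\Lambda$.

Finally, $\Omega$ contains the set in (C) and misses a fixed graph \eqref{graph}. So $\partial\Omega_v$ contains a point which is bounded locally uniformly in $v$. The bound on slopes in the proof of Lemma \ref{product}(1) then shows that $A(v)$ is locally bounded.
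\fin

\pf{Proof of Theorem \ref{translations}}
Let $E$ be the component of $\Omega\cap\{y=0\}$ containing the set in (C), and let $E_v\subset V_2$ be its slices. Then $\partial E_v\subset\partial\Omega_v$. Fix $v$. By Lemma \ref{slope} and \eqref{support}, the map $(u,w,0)\mapsto u-[A(v),w-v]$ on $E$ takes no value in $\partial E_v$. Since $E$ is connected,
\begin{equation}\label{monotone}
E_w\subset E_v+[A(v),w-v]\qquad(v,w\in V_1).
\end{equation}

Apply this in both directions to consecutive points $v_i=v+iw/k$, $0\le i\le k$. We get $E_v+t_k'\subset E_{v+w}\subset E_v+t_k$, where
$$
t_k=\frac1k\sum_{i=0}^{k-1}[A(v_i),w],\qquad t_k'=\frac1k\sum_{i=1}^{k}[A(v_i),w].
$$
These sums are bounded, $t'_k-t_k\to0$, and the slices are open. Hence
\begin{equation}\label{transport}
E_{v+w}=E_v+t\quad\text{for every limit point $t$ of }(t_k).
\end{equation}

So all slices are translates of $E_0$. Let $T\subset V_2$ be the closed group of translations preserving $E_0$, and $T^\circ$ its identity component. By \eqref{transport}, $E_v=E_0+\Psi(v)$ for a locally Lipschitz map $\Psi\colon V_1\to V_2/T$, which we lift to $V_2/T^\circ$. Moreover $d\Psi_v=[A(v),\cdot\,]$ modulo $T^\circ$ wherever $A$ is continuous.

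The set $E_0$ contains a half-space $\{\xi>\text{const}\}$ and is not $V_2$. So $E_0+t\subset E_0$ implies $\xi(t)\ge0$. Consequently $T\subset\ker\xi$. By \eqref{monotone}, $\psi=\xi\circ\Psi$ is convex, with subgradient $\xi([A(v),\cdot\,])$ at $v$. Thus $A$ is continuous wherever $\psi$ is differentiable, which is almost everywhere. It follows that, for every $\zeta\in(V_2/T^\circ)^*$, the form $\zeta([A(v),dv])=d(\zeta\circ\Psi)$ is closed in the sense of distributions.

We claim that $T^\circ=\ker\xi$. Otherwise the set of nonzero $\zeta$ is connected. Let $A_\epsilon$ be a mollification of $A$. At any given point, the bilinear forms
$$
Q_\zeta(w,w')=\zeta([dA_\epsilon(w),w'])
$$
are symmetric. For $\zeta\ne0$ they all have the kernel $\ker dA_\epsilon$, by Lemma \ref{algebra}(1), and so they all have the same signature. But $Q_\xi\ge0$ and $Q_{-\xi}\le0$. Hence $dA_\epsilon=0$, and $\psi$ is affine.

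Then $E$ contains an open half-space of $V_2\oplus V_1$, and so does $s^{-1}E$ for any $s\in\Lambda$. The latter half-space misses $\{u=0\}$, so it is invariant under translation by $V_1$. This contradicts \eqref{bound}, and the claim is proved.

Since $E$ is connected, $E_0$ is now a half-space. After adding a constant to $\psi$, we have $E=\{\xi(u)>\psi(v)\}$. Let $\Lambda'\subset\Lambda$ consist of the elements $\exp(c+v)\exp(A(v))$ with $\xi(c)=\psi(v)$. It is stable under multiplication by the central subgroup $\exp T$ of $U$. By \eqref{support} and the connectedness of $\Omega$,
\begin{equation}\label{halfspace}
s^{-1}\Omega\subset\{\xi(u)>0\}\qquad(s\in\Lambda').
\end{equation}
In particular $\Omega\cap\{y=0\}=E$, and the points of $\partial\Omega$ in this fiber are those with $\xi(u)=\psi(v)$.

It remains to prove invariance. Suppose that $z\in\Omega$ and that $z+T$ contains a point $x\in\partial\Omega$. Let $s'\in\Lambda$ pass through $x$. Then $s'(0)\in\partial\Omega\cap\{y=0\}$. As $T\ne0$, there is an $s\in\Lambda'$ with $s^{-1}s'=\exp(c)\exp(A)$, where $0\ne c\in T$. By Lemma \ref{product}(2), $A$ is null, so the $u$-coordinate of $s^{-1}x$ is $c$. The $u$-coordinate of $s^{-1}z$ then lies in $T$, contrary to \eqref{halfspace}. Therefore $z+T\subset\Omega$.
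\fin

We can now assemble the translations belonging to different bo\-un\-dary points.

\pf{Proof of Theorem \ref{main}}
Let $\Omega$ be a model, $T=\ker\xi$, and $\fh$ the Lie algebra of $\aut\Omega$. Isotropy groups are compact, so a nilpotent element of $\fh$ which vanishes at a point of $\Omega$ is zero.

We first show that $\Omega$ is homogeneous. Let $s\in\Lambda$ come from a frame at an inner-ball point, as in Lemma \ref{product}(1). Apply Theorem \ref{translations} to the model built from that frame. Since $\bar V_2$ commutes with $V_0\oplus\bar V_0$, we find that $\Ad(s^{-1})\fh\cap\bar V_2$ has dimension at least $m-1$.

Now $s^{-1}\Omega$ lies in $V$ and meets $V_2$ in $\{\xi>0\}$. For $0\neq f\in\bar V_2$, the poles of $\exp(\pm f)$ are the two points $\pm\bar f/|f|^2$. If these maps preserve $s^{-1}\Omega$, neither pole lies in it, so $\bar f\in T$. Hence
$$
\Ad(s^{-1})\fh\cap\bar V_2=\bar T,\qquad \Ad(s^{-1})\fh\cap V_2=T .
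$$
As $T\ne0$, it follows that $\Ad(s)D\in\fh$.

Move $\Omega$ by $U$ so that one such $s$ is the identity. Then $D\in\fh$, so $\fh$ is the sum of the spaces $\fh^i=\fh\cap\fg^i$, and $\fh^2=T$, $\fh^{-2}=\bar T$. Write any other such $s$ as $\exp(L+c)$ with $L\in\fg^1$ and $c\in V_2$. Then $\Ad(s)D=D-L-2c$, so $L\in\fh^1$. The $V_1$-component of $L$ is the $v$-coordinate of $s(0)$, and these are dense in $V_1$ by Lemma \ref{product}(1). Thus $\fh^1$ projects onto $V_1$.

Take $e\in V_2$ orthogonal to $T$ with $\xi(e)>0$, so that $e\in\Omega$. At $e$, the vector fields of $T+\RR D$ span $V_2$, and those of $\fh^1$ span $V_1$. For $0\ne f\in\bar T$, the vector fields of $[\fh^1,[\fh^1,f]]$ span, modulo $V_2$, the space $[V_1,[V_1,f]]=V_0$. So the orbit of $e$ under the identity component of $\aut\Omega$ is open. By properness it is also closed in $\Omega$, and therefore equals $\Omega$.
\smallskip

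Next we show that $\fh$ is a symmetric subalgebra. The elements of $W$ are nilpotent and vanish at $e$, so $\fh^1\cap W=0$ and $\dim\fh^1=\frac12\dim\fg^1$. Since $D$ lies in an $\mathfrak{sl}_2$-triple in $\fh$, we also have $\dim\fh^{-1}=\dim\fh^1$. Let $\fq=\bigoplus\fq^i$ be the $B$-orthogonal of $\fh$. It is an $\fh$-module, with $\fq^2=\RR e$ and $\fq^{-2}=\RR e^\sharp$. Comparing dimensions gives
$$
\fq^1=[e,\fh^{-1}],\qquad \fq^{-1}=[e^\sharp,\fh^1].
$$

If $L\in\fh^{-1}$ and $[e,L]\in\fh$, then $\Ad(\exp e)L=L+[e,L]$ is a nilpotent element of $\fh$ vanishing at $e$, so $L=0$. Hence $\fg^1=\fh^1\oplus\fq^1$, and dually $\fg^{-1}=\fh^{-1}\oplus\fq^{-1}$.

Consider the $\fh$-submodule $\fq'=\{L\in\fq\colon[L,\fq]\subset\fh\}$. We have $[e,\fq^{-2}]=\RR D$ and $[e,\fq^{-1}]=\fh^1$. Also $[e,\fq^0]\subset T$, because $B([e,\fq^0],e^\sharp)=B(\fq^0,D)=0$. So $e\in\fq'$, and likewise $e^\sharp\in\fq'$. The subalgebra $\fh+\fq'$ therefore contains $\fg^{\pm1}$ and $\fg^{\pm2}$. These spaces generate a nonzero ideal, so $\fh+\fq'=\fg$. By dimension, $\fq'=\fq$ and $\fg=\fh\oplus\fq$. Thus the map $\sigma$ equal to $1$ on $\fh$ and to $-1$ on $\fq$ is an automorphism of $\fg$.
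\smallskip

Finally we identify $\sigma$. Let $\fp\subset\fg$ be the isotropy algebra of the point $e$, and $\fn=\fp^\perp$ its nilradical. From $\fh+\fp=\fg$ we get $\fq\cap\fn=0$. If $L\in\fn\cap\sigma\fp$, then $L+\sigma L$ is a $B$-isotropic element of the compact algebra $\fh\cap\fp$. So it is zero, and $L\in\fq\cap\fn=0$. Hence $\sigma\fp$ is opposite to $\fp$.

After moving $\Omega$ by $G$, we may thus assume that $0\in\Omega$ and that $\sigma$ reverses the grading. The Cartan involutions reversing the grading form the symmetric space $G_0/K_0$, on which $\sigma$ acts as an isometric involution and so has a fixed point. After a further conjugation by $G_0$, we may assume that $\sigma$ commutes with $L\mapsto\bar L$.

The involution $\tau(L)=\sigma\bar L$ preserves the grading. Since $\fh\cap\fg_0$ is compact, $\tau$ fixes every $L\in\fg_0$ with $\bar L=-L$. So it fixes $D$, and for $A\in W$ it fixes $A-\bar A$ and $[D,A-\bar A]=A+\bar A$. The space $V^+=\{z\in V\colon\tau z=z\}$ is therefore stable under $D$ and $W$.

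Suppose that $V^+\ne0$. By Lemma \ref{algebra}, $k=\dim(V^+\cap V_2)\ge1$. The algebra $\fh$ contains $u+\bar u$ for $u\in V^+\cap V_2$, and $u-\bar u$ for $u$ in the orthogonal complement of this space in $V_2$. These elements generate
$$
\mathfrak{so}(k+1)\oplus\mathfrak{so}(m-k,1)\subset\mathfrak{so}(m+1,1).
$$
The corresponding orbit of $0$ is the complement of an $(m-k-1)$-sphere in the photon $V_2\cup\{\infty\}$ (the whole photon if $k=m$). So $\cl\Omega$ contains a photon, which is impossible.

Hence $\tau=-1$ on $V$ and on $\bar V$, and $\tau=1$ on $\fg_0=[V,\bar V]$. This says that $\fh$ is the algebra \eqref{standard}, and $\Omega=\BB$.
\fin

\begin{remark}\label{rankone}
The hypothesis $m\ge2$ ensures that $T\neq0$. The rank hypothesis enters through Lemma \ref{algebra}(2), and it cannot be dropped. Besides the quasi-Fuchsian discs, consider
$$
\{(u,v)\in\CC^2\colon \operatorname{Re}u>|v|^2+\epsilon\operatorname{Re}v^2\}\subset\CC P^2,\qquad 0<\epsilon<1,
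$$
whose boundary is one of the model hypersurfaces of \cite{BE}. Its closure misses the line $u=-1$, and its complex affine automorphisms act transitively. Its boundary is not a Hermitian quadric, so it is not projectively a ball.
\end{remark}

\section{The cases of Grassmannians and of closed manifolds}

In a Grassmannian, $\BB$ is the unit ball of the operator norm. So Theorem \ref{main} takes the following form.

\begin{theorem}
Let $\KK=\CC$ or $\HH$, and let $p,q\ge2$. Every proper almost-homogeneous domain in $\Gr_p(\KK^{p+q})$ is the set of positive definite $p$-planes of a Hermitian form of signature $(p,q)$.
\end{theorem}

The theorem also determines the closed manifolds locally modeled on these spaces whose developing image is bounded.

\begin{theorem}
Let $X$ be as in Theorem \ref{main}, and let $M$ be a closed connected $(G,X)$-manifold whose developing map has proper image. Then $M$ is isomorphic to $\Gamma\backslash\BB$ for a torsion-free cocompact lattice $\Gamma\subset\aut\BB$.
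\end{theorem}

Indeed, the holonomy group acts cocompactly on the developing image, which is therefore a translate of $\BB$. Zimmer \cite[Theorem 1.2]{Zimmer} proved that the developing map of a closed $(G,X)$-manifold is a covering of its image whenever that image is proper. Since $\BB$ is simply connected, the developing map is a diffeomorphism onto its image, and the theorem follows.

\end{document}
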